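\documentclass[a4paper,12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}[defn]{Remark}
\newtheorem{ex}[defn]{Example}
\theoremstyle{plain}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\oG}{\overline G}
\newcommand{\oH}{\overline H_0}
\newcommand{\opi}{\overline\pi_0}

\begin{document}

\title[Virtual vectors and the approximation property]{Hecke operators on virtual vectors\\ and the approximation property}
\author{Claude}
\date{Autonomous unpublished manuscript}

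\begin{abstract}
Let $\Gamma$ be an almost normal subgroup of a countable group $G$, and let $\pi_0$ be a unitary representation of $G$ whose restriction to $\Gamma$ embeds in a multiple of the regular representation. Under several commutation and trace class hypotheses, R\u adulescu expressed the Hecke operators on the ``virtual'' invariant vectors of $\pi_0$ as sums, over cosets, of compressions of $\pi_0$.

We prove that weak convergence of these sums is the only hypothesis needed if and only if $\Gamma$ has the approximation property of Haagerup and Kraus. For $\Gamma=\SL_3(\mathbb F_2[t])$, the formula can fail even when all the original hypotheses hold.

When $\Gamma$ has the approximation property and the sums converge in the Hilbert--Schmidt norm, we compute the character of the resulting representation from the traces of the compressions. This is impossible under convergence in any larger Schatten class.
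\end{abstract}

\maketitle

\section{Introduction and main results}

Throughout, $G$ is a countable group and $\Gamma$ is a subgroup such that all the groups $\Gamma_\sigma=\Gamma\cap\sigma\Gamma\sigma^{-1}$, $\sigma\in G$, have finite index in $\Gamma$. Let $\cS$ be the family of finite intersections of these groups. We call $(G,\Gamma)$ a \emph{pair} if, moreover, $\bigcap\cS=\{e\}$ and $[\Gamma:\Gamma_\sigma]=[\Gamma:\Gamma_{\sigma^{-1}}]$ for all $\sigma$. A subset of $G$ is \emph{bounded} if it is covered by finitely many left (equivalently, right) cosets of $\Gamma$.

The Schlichting completion $\oG$ of a pair is a unimodular locally compact group in which $G$ is dense. The closures $K_0$ of the groups $\Gamma_0\in\cS$ are compact and open, form a base at $e$, and satisfy $G\cap K_0=\Gamma_0$. We write $K$ for the closure of $\Gamma$ and $\mu$ for the Haar measure with $\mu(K)=1$. Hilbert spaces are separable, representations are ordinary (not projective), and sums over subsets of $G$ are unordered sums. The Schatten classes are denoted by $\cC_p$.

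A cusp form is a $\Gamma$-invariant vector for a discrete series representation, although it lies outside the Hilbert space of that representation. In \cite{Ra}, continuing \cite{Ra1}, R\u adulescu developed an abstract theory of such ``virtual'' vectors. His hypotheses \cite[Definition 1]{Ra} are the following.
\begin{itemize}
\item[(i)] $\pi$ is a unitary representation of $G$ on $H=\bigoplus_{\gamma\in\Gamma}\pi(\gamma)L$.
\item[(ii)] The projections $\pi(g)P_L\pi(g)^{-1}$, $g\in G$, commute.
\item[(iii)] $\pi_0$ is a subrepresentation of $\pi$, acting on $H_0=P_0H$.
\item[(iv)] $P_0P_L$ is of trace class.
\item[(v)] The series $\sum_{\theta\in\Gamma_0g}P_L\pi_0(\theta)P_L$ converge in $\cC_2(L)$, for $\Gamma_0\in\cS$ and $g\in G$.
\item[(vi)] The sum of each of these series is of trace class, and its trace is the absolutely convergent sum of the traces of the terms.
\item[(vii)] The von Neumann dimension $\dim_\Gamma H_0$ is finite and nonzero.
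\end{itemize}
The main theorem \cite[Theorem 2]{Ra} states that the virtual vectors then carry a unitary representation of $\oG$ whose Hecke operators are block matrices, with the sums in (v) as building blocks of the entries. We determine when this statement holds with no hypothesis beyond those that give it a meaning.

\begin{defn}\label{frame}
Let $\pi_0$ be a unitary representation of $G$ on $H_0$. A \emph{frame} for $\pi_0$ is a bounded operator $V$ from $H_0$ to a Hilbert space $L$ such that
\begin{equation}\label{parseval}
\sum_{\gamma\in\Gamma}\|V\pi_0(\gamma)\xi\|^2=\|\xi\|^2,\qquad\xi\in H_0.
\end{equation}
Put $\Phi(g)=V\pi_0(g)V^*$. The frame is \emph{summable} if
\[
\sum_{g\in C}|\langle\Phi(g)l,l'\rangle|<\infty
\]
for all $l,l'\in L$ and all bounded $C\subseteq G$. By the uniform boundedness principle, the weak sum $\Phi(C)=\sum_{g\in C}\Phi(g)$ is then a bounded operator.
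\end{defn}

Under (i) and (iii), $V=P_L|_{H_0}$ is a frame and $\Phi(g)=P_L\pi_0(g)P_L$. Summability says exactly that the series in (v) converge in the weak operator topology.

The answer involves the approximation property (AP) of Haagerup and Kraus \cite{HK}, recalled in Section \ref{families}. Weakly amenable groups have the AP; among them are amenable groups, hyperbolic groups and lattices in simple Lie groups of rank one. The property is stable under extensions. It fails for $\SL_3(\mathbb Z)$ by \cite{LS}.

\begin{thm}\label{main}
For a pair $(G,\Gamma)$, the following are equivalent.
\begin{itemize}
\item[(a)] $\Gamma$ has the AP.
\item[(b)] For every $\pi_0$ and every summable frame $V:H_0\to L$, there is a continuous unitary representation $\opi$ of $\oG$ on a closed subspace $\oH\subseteq L^2(K;L)$ with the following properties. If $\opi(y)$ is extended by zero on $\oH^\perp$, then
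\begin{equation}\label{rep}
(\opi(y)\zeta)(k)=\sum_{g\in G\cap kyK}\Phi(g)\,\zeta(g^{-1}ky),\qquad y\in\oG,\ k\in K,
\end{equation}
for every locally constant $\zeta:K\to L$. If $\Gamma_0\in\cS$, $\Gamma=\bigsqcup_i\Gamma_0s_i$ and $\sigma\in G$, then
\begin{equation}\label{hecke}
[\Gamma_0:(\Gamma_0)_\sigma]\,P_{K_0}\opi(\sigma)P_{K_0}
=\sum_{i,j}e_{ij}\otimes\Phi(s_i^{-1}\Gamma_0\sigma\Gamma_0s_j).
\end{equation}
\item[(c)] For every $\pi_0$ and every summable frame, $\Phi(\Gamma)$ is a projection.
\end{itemize}
\end{thm}

In \eqref{hecke}, $P_{K_0}$ is the projection onto the $K_0$-fixed vectors of $\oH$ and the $e_{ij}$ are matrix units. A right $K_0$-invariant function on $K$ is identified with the column of its values at the points $s_i^{-1}$.

Formula \eqref{hecke} is the conclusion of \cite[Theorem 2]{Ra}. For groups with the AP we therefore remove (ii), (iv), (vi) and (vii), and replace (v) by weak convergence. This matters for the motivating example. For the modular group, its usual fundamental domain and even weight $k\ge4$, the frame is summable but (vi) fails (Example \ref{modular}).

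Some restriction on $\Gamma$ is needed even under the original hypotheses.

\begin{thm}\label{counter}
Let $\Gamma$ be a countable residually finite group without the AP. There are a pair $(G,\Gamma)$ and data $\pi,\pi_0,L$ satisfying {\rm(i)--(iii)} and {\rm(v)--(vii)}, with $P_LP_0P_L$ of trace class, such that
\[
\Big\|\sum_{\gamma\in\Gamma}P_L\pi_0(\gamma)P_L\Big\|>1 .
\]
For $\Gamma=\SL_3(\mathbb F_2[t])$, the data can be chosen to satisfy all of {\rm(i)--(vii)}.
\end{thm}

According to \cite[Theorem 2]{Ra} this sum is a projection, so that theorem is false in its stated generality. Its proof multiplies two series indexed by $a,b\in\Gamma$ and regroups the terms according to the value of $ab$. We shall see that the AP is exactly what permits this for unconditionally convergent series.

We turn to characters. Put $\phi_0(g)=\Tr\Phi(g)$ when this is defined. For $f$ in the space $C_c^\infty(\oG)$ of locally constant, compactly supported functions, put $f^K(g)=\int_Kf(k^{-1}gk)\,dk$. A representation of $\oG$ is \emph{admissible} if all the $P_{K_0}$ have finite rank.

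\begin{thm}\label{character}
Assume that $\Gamma$ has the AP, and let $(m_i)$ be a net of finitely supported functions on $\Gamma$ that realizes it. Let $V$ be a frame such that $\sum_{\gamma\in\Gamma}\Phi(\gamma g)$ converges in $\cC_2(L)$ for every $g\in G$. Then every $\Phi(g)$ is of trace class, $\dim_\Gamma H_0=\phi_0(e)$ is finite, and $\opi$ is admissible. If $G=\bigsqcup_{r\in R}\Gamma r$, then
\begin{equation}\label{trace}
\Tr\opi(f)=\lim_i\sum_{r\in R}\sum_{\gamma\in\Gamma}m_i(\gamma)f^K(\gamma r)\phi_0(\gamma r),\qquad f\in C_c^\infty(\oG).
\end{equation}
In particular, $\phi_0$ determines $\opi$ up to unitary equivalence.

The exponent $2$ is optimal. There are a pair with $\Gamma$ amenable and a representation with two frames, whose series converge in $\cC_p$ for all $p>2$, that give the same $\phi_0$ and inequivalent representations $\opi$.
\end{thm}

Let $\sigma^K$ be the $K$-conjugacy class of $\sigma\in\oG$, and $\nu_\sigma$ its $K$-invariant probability measure.

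\begin{cor}\label{measure}
Under the hypotheses of Theorem \ref{character}, assume that $\phi_0$ is absolutely summable on bounded sets. Then the character of $\opi$ is the Radon measure $\sum_{g\in G}\phi_0(g)\nu_g$. For every $\sigma\in\oG$,
\begin{equation}\label{limit}
\lim_{K_0\downarrow e}\ \mu(\sigma^KK_0)\,\Tr\big(P_{K_0}\opi(\sigma)P_{K_0}\big)=\sum_{g\in G\cap\sigma^K}\phi_0(g),
\end{equation}
where $K_0$ runs over the open normal subgroups of $K$. Two such representations $\opi$ are equivalent if and only if the right hand sides of \eqref{limit} agree for all $\sigma\in G$.
\end{cor}

This measure has an atom of mass $\dim_\Gamma H_0$ at $e$. Hence, when $\Gamma$ is infinite and $H_0\ne0$, the character is never a locally integrable function, as is assumed in \cite[Corollary 4]{Ra}. Formula \eqref{limit} replaces that corollary and needs no assumption on centralizers.

We do not address the Ramanujan--Petersson problem posed in \cite{Ra}, which asks when $\opi$ is tempered. We also do not know whether (iv) can be achieved in Theorem \ref{counter} for every residually finite group without the AP.

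\section{Outline of the paper}

Section \ref{families} characterizes the AP by a Fubini property of vector valued series. The argument uses the duality of \cite{HK}. A related characterization, by a Fej\'er theorem for crossed products, is due to Crann and Neufang \cite{CN}.

In Section \ref{construction} we construct $\opi$ by completing a space of test functions for a form obtained by averaging over $G$. Such forms are familiar from Rieffel induction \cite{Ri} and from the theta correspondence \cite{Li}, and the difficulty is their positivity. Here positivity follows from the Fubini property and the frame identity. The use of that identity to generalize the Petersson scalar product comes from \cite{Ra1,Ra}.

Section \ref{examples} contains examples. In Section \ref{characters} we obtain the character by applying the Fubini property again, in the Hilbert space $\cC_2$.

Sections \ref{noAP} and \ref{SL3} treat groups without the AP. That $\SL_3(\mathbb F_2[t])$ is such a group is a theorem of Lafforgue and de la Salle \cite{LS}. To obtain (iv) we need a version of this fact with control of trace norms. We prove it by adapting Oppenheim's method of moves between products of averages over root subgroups \cite{Op}; see also \cite{dLS}.

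\section{Summable families of vectors and the approximation property}\label{families}

Scalar products are linear in the first variable. A function $m$ on $\Gamma$ is a Herz--Schur multiplier if $m(b^{-1}a)=\langle u(a),v(b)\rangle$ for some bounded maps $u,v$ from $\Gamma$ to a Hilbert space. Its norm $\|m\|$ is the infimum of $\|u\|_\infty\|v\|_\infty$. This is also the norm of the Schur multiplier $(m(b^{-1}a))$ on $B(\ell^2(\Gamma))$ \cite[Theorem 5.1]{Pi1}. The space of these multipliers is the dual of the completion $Q(\Gamma)$ of $\ell^1(\Gamma)$ for the norm $\sup_{\|m\|\le1}|\sum_gc(g)m(g)|$. The group has the AP if there is a net $(m_i)$ of finitely supported functions tending to $1$ in the resulting weak$^*$ topology \cite{HK}.

A family $x=(x_a)_{a\in\Gamma}$ in a Hilbert space $\cK$ is \emph{summable} if $\sum_a|\langle x_a,\eta\rangle|<\infty$ for every $\eta\in\cK$. The supremum $\|x\|_w$ of these sums over unit vectors $\eta$ is then finite. It is the norm of the operator $c_0(\Gamma)\to\cK$ that sends $\delta_a$ to $x_a$. The little Grothendieck theorem \cite[Section 5]{Pi2} gives the factorization
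\begin{equation}\label{GT}
x_a=\sqrt{d_a}\;T\delta_a,\qquad d_a\ge0,\qquad \|d\|_1\le2\|x\|_w^2,
\end{equation}
where $T:\ell^2(\Gamma)\to\cK$ is a contraction. Consequently, finitely supported families are dense for $\|\cdot\|_w$, and $\Sigma x=\sum_ax_a$ converges in norm. Also, $V_x\delta_a=x_a$ defines a Hilbert--Schmidt operator $V_x:\ell^2(\Gamma)\to\cK$, with $\|V_x\|_2^2\le2\|x\|_w^2$. For two summable families in $\cK$, put
\[
c_{x,y}(g)=\sum_{b\in\Gamma}\langle x_{bg},y_b\rangle,\qquad g\in\Gamma .
\]

\begin{lemma}\label{fubini}
If $\Gamma$ has the AP and $x,y$ are summable, then
\[
\langle\Sigma x,\Sigma y\rangle=\lim_i\sum_gm_i(g)c_{x,y}(g).
\]
If moreover $c_{x,y}\in\ell^1(\Gamma)$, then $\langle\Sigma x,\Sigma y\rangle=\sum_gc_{x,y}(g)$.
\end{lemma}

\begin{proof}
For finitely supported $x,y$ and $m(b^{-1}a)=\langle u(a),v(b)\rangle$, we have
\[
\sum_gm(g)c_{x,y}(g)=\Big\langle\sum_ax_a\otimes u(a),\sum_by_b\otimes v(b)\Big\rangle .
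\]
By \eqref{GT}, $\|\sum_ax_a\otimes u(a)\|\le\sqrt2\,\|x\|_w\|u\|_\infty$. Hence $\|c_{x,y}\|_Q\le2\|x\|_w\|y\|_w$. By density, any summable $x,y$ determine an element $q\in Q(\Gamma)$ with
\[
\langle q,1\rangle=\langle\Sigma x,\Sigma y\rangle,\qquad\langle q,\delta_g\rangle=c_{x,y}(g).
\]
The first assertion now reads $\langle q,m_i\rangle\to\langle q,1\rangle$. The second follows because $\ell^1(\Gamma)\subseteq Q(\Gamma)$.
\end{proof}

For the converse, put $N(x)=\big(\sum_{a,b}|\langle x_a,x_b\rangle|\big)^{1/2}$. Then $\|x\|_w\le N(x)$, and $N(\bigoplus_nx^n)^2\le\sum_nN(x^n)^2$. We say that two families $x,y$ form an \emph{anomaly} if
\[
N(x),N(y)<\infty,\qquad c_{x,y}=0,\qquad\langle\Sigma x,\Sigma y\rangle>0 .
\]

\begin{lemma}\label{anomaly}
A group without the AP admits an anomaly.
\end{lemma}

\begin{proof}
By the Hahn--Banach theorem, there is $q\in Q(\Gamma)$ with $\langle q,1\rangle=1$ and $\langle q,\delta_g\rangle=0$ for all $g$.

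Let $\Omega$ be the set of functions $c_{x,y}$, where each of $x,y$ is a finitely supported family of mutually orthogonal vectors whose squared norms have sum at most $1$. Given a contraction $T$ on $\ell^2(\Gamma)$ and finitely supported unit vectors $\xi,\eta$, the families
\[
x_a=\xi_a\big(T\delta_a\oplus(1-T^*T)^{1/2}\delta_a\big),\qquad y_b=\eta_b(\delta_b\oplus0)
\]
are of this kind, and $\langle x_a,y_b\rangle=\xi_a\overline{\eta_b}\langle T\delta_a,\delta_b\rangle$. The description of $\|m\|$ as a Schur multiplier norm thus gives $\|m\|\le\sup_{c\in\Omega}|\langle c,m\rangle|$. Since $\Omega$ is balanced, its closed convex hull contains the unit ball of $Q(\Gamma)$. Successive approximation yields
\[
q=\sum_n\tau_nc_{x^n,y^n},\qquad\tau_n\ge0,\qquad\sum_n\tau_n<\infty,
\]
with $x^n,y^n$ as in the definition of $\Omega$.

Set $x=\bigoplus_n\sqrt{\tau_n}\,x^n$ and $y=\bigoplus_n\sqrt{\tau_n}\,y^n$. Then $N(x)$ and $N(y)$ are finite, $c_{x,y}(g)=\langle q,\delta_g\rangle=0$, and $\langle\Sigma x,\Sigma y\rangle=\langle q,1\rangle=1$.
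\end{proof}

\section{Construction of the representation $\opi$ from a summable frame}\label{construction}

Let $V$ be a summable frame. Fix a $\pi_0(G)$-invariant linear subspace $D\subseteq H_0$ such that
\begin{equation}\label{domain}
V^*L\subseteq D,\qquad\sum_{\gamma\in\Gamma}|\langle\pi_0(\gamma)\xi,\eta\rangle|<\infty\quad(\xi,\eta\in D).
\end{equation}
Since the sets $h^{-1}\Gamma g$ are bounded, the span $D_V$ of $\pi_0(G)V^*L$ is one such subspace.

Let $\cD=C_c^\infty(\oG)\otimes D$ be the algebraic tensor product, viewed inside $L^2(\oG;H_0)$. It carries commuting isometric actions of $G$ and $\oG$:
\[
(g\cdot\alpha)(z)=\pi_0(g)\alpha(g^{-1}z),\qquad(\rho(y)\alpha)(z)=\alpha(zy).
\]
For $\alpha,\beta\in\cD$, define
\[
[\alpha,\beta]=\sum_{g\in G}\langle g\cdot\alpha,\beta\rangle,\qquad
J\alpha=\sum_{g\in G}V\circ(g\cdot\alpha)|_K\ \in L^2(K;L).
\]
In each sum only a bounded set of $g$ contributes. The first converges absolutely by \eqref{domain}. For the second, let $\alpha=f\otimes\xi$. The terms indexed by a coset $\Gamma g$ are
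\[
f(g^{-1}\gamma^{-1}\,\cdot\,)|_K\otimes V\pi_0(\gamma g)\xi,\qquad\gamma\in\Gamma.
\]
The first factor takes finitely many values, and the second is a summable family by \eqref{domain}. So these terms form a summable family, and $J\alpha$ is well defined.

\begin{prop}\label{unfold}
If $\Gamma$ has the AP, then $\langle J\alpha,J\beta\rangle=[\alpha,\beta]$ for all $\alpha,\beta\in\cD$. In particular, $[\cdot,\cdot]$ is positive semidefinite.
\end{prop}

\begin{proof}
Neither side changes when $\alpha$ or $\beta$ is translated by an element of $G$. As $\oG=GK$, we may assume that both are supported in $K$, and then only elements of $\Gamma$ contribute. Let $x_\gamma=V\circ(\gamma\cdot\alpha)$ and $y_\gamma=V\circ(\gamma\cdot\beta)$. These families are summable, with sums $J\alpha$ and $J\beta$. By a change of variable in $K$ and the polarization of \eqref{parseval},
\[
c_{x,y}(g)=\sum_{b\in\Gamma}\int_K\big\langle V\pi_0(b)(g\cdot\alpha)(k),V\pi_0(b)\beta(k)\big\rangle\,dk=\langle g\cdot\alpha,\beta\rangle .
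\]
This function is in $\ell^1(\Gamma)$, so Lemma \ref{fubini} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, {\rm(a)}$\Rightarrow${\rm(b)}$\Rightarrow${\rm(c)}]
Let $\oH$ be the closure of $J\cD$. The form $[\cdot,\cdot]$ is $\rho$-invariant. By Proposition \ref{unfold}, the formula $\opi(y)J\alpha=J\rho(y)\alpha$ therefore defines a unitary representation on $\oH$. It is continuous because every $J\alpha$ has an open stabilizer.

For locally constant $\zeta:K\to L$, let $\tilde\zeta\in\cD$ be $V^*\circ\zeta$ extended by zero. Then
\[
\langle J\alpha,\zeta\rangle=[\alpha,\tilde\zeta]=\langle J\alpha,J\tilde\zeta\rangle,\qquad\alpha\in\cD .
\]
Thus $J\tilde\zeta$ is the orthogonal projection of $\zeta$ onto $\oH$, and $\opi(y)\zeta=J\rho(y)\tilde\zeta$. Written out, this is \eqref{rep}.

The map $J$ commutes with right translations by $K$. Hence $\oH$ is invariant under them, and $\opi|_K$ is the action by right translation. In particular, the range of $P_{K_0}$ consists of right $K_0$-invariant functions, and $P_{K_0}\zeta=J\tilde\zeta$ for every such function $\zeta$. The left hand side of \eqref{hecke} therefore sends $\zeta$ to $\sum_y\opi(y)\zeta$, where $y$ runs over representatives of the $[\Gamma_0:(\Gamma_0)_\sigma]$ cosets in $K_0\sigma K_0/K_0$. Evaluate \eqref{rep} at $k=s_i^{-1}$, and observe that
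\[
g^{-1}s_i^{-1}y\in s_j^{-1}K_0\iff g\in s_i^{-1}yK_0s_j .
\]
Since $G\cap K_0\sigma K_0=\Gamma_0\sigma\Gamma_0$, summation over $y$ gives \eqref{hecke}.

Finally, (c) follows from \eqref{hecke} with $\Gamma_0=\Gamma$ and $\sigma=e$.
\end{proof}

The vector $J(1_{K_0}\otimes\xi)$ has the value $\sum_{\gamma\in\Gamma_0}V\pi_0(s_i^{-1}\gamma)\xi$ at $s_i^{-1}$. It represents the formal series $\sum_{\gamma\in\Gamma_0}\pi_0(\gamma)\xi$, which is how virtual vectors are introduced in \cite{Ra}.

\begin{rem}\label{independence}
The form $[\cdot,\cdot]$ does not involve $V$, and \eqref{rep} does not involve $D$. Suppose that $\Gamma$ has the AP and that $V_1,V_2$ are summable frames such that $V_1\pi_0(g)V_2^*$ is also weakly summable over bounded sets. Taking $D=D_{V_1}+D_{V_2}$ shows that they give equivalent representations $\opi$. Compare the uniqueness theorem for group averaging in \cite{GM}.
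\end{rem}

\begin{rem}
Suppose that $L=L^2(F)$ for a measure space $F$, and that $\sum_{g\in C}|\Phi(g)l|\in L^2(F)$ for all $l\in L$ and all bounded $C$. With $D=D_V$, the families in Proposition \ref{unfold} then satisfy $\sum_{a,b}|\langle x_a,y_b\rangle|<\infty$, and the ordinary Fubini theorem replaces Lemma \ref{fubini}. For such frames the conclusion of (b) holds for every $\Gamma$.
\end{rem}

\section{Examples of summable frames}\label{examples}

\begin{ex}\label{modular}
Let $G=\PGL_2^+(\mathbb Z[1/p])$ with $p$ prime, let $\Gamma=\PSL_2(\mathbb Z)$, and let $k\ge4$ be even. Let $\pi$ be the weight $k$ action on $L^2(\mathbb H,y^{k-2}dx\,dy)$. Take for $H_0$ the holomorphic functions, and for $L$ the functions supported in the usual fundamental domain $F$. The kernel of $P_0$ is $\frac{k-1}{4\pi}\big(\frac{2i}{z-\bar w}\big)^k$.

After multiplying functions by $y^{k/2}$, the kernel of $\Phi(g)$ with respect to hyperbolic area has modulus $B(z,gw)$, where
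\[
B(z,w)=\frac{k-1}{4\pi}\cosh^{-k}\frac{d(z,w)}2 .
\]
Since $k>2$, the integral $M$ of $B(z,\cdot)$ over $\mathbb H$ is finite. The kernel $\sum_{g\in\Gamma\sigma\Gamma}B(z,gw)$ has integral $[\Gamma:\Gamma_\sigma]M$ over $F$ in either variable. By the Schur test the frame is summable, so Theorem \ref{main} applies. The kernels of the $\Phi(\Gamma\sigma\Gamma)$ are, up to normalization, the classical kernels of the Hecke operators on cusp forms \cite{Za1}.

Now let $g_n\in\Gamma$ act by $(\pi(g_n)f)(z)=f(z+n)$. Substituting $u=1/y$, we find, as $|n|\to\infty$,
\[
\phi_0(g_n)=\frac{k-1}{4\pi}\int_{-1/2}^{1/2}\int_0^{(1-x^2)^{-1/2}}\Big(1+\frac{nu}{2i}\Big)^{-k}du\,dx
=\frac i{2\pi n}+O(|n|^{-k}).
\]
Thus $\sum_{\gamma}|\phi_0(\gamma)|=\infty$, and (vi) fails. The lack of absolute convergence at the cusp is a known difficulty of the Eichler--Selberg formula; see \cite{Za2}.

Weight $2$ is not covered by our results. Indeed, by the mean value property $P_0L$ contains the reproducing kernel at each interior point $w$ of $F$, and $\sum_\gamma B(w,\gamma w)=\infty$ when $k=2$.
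\end{ex}

The next construction turns examples for a single group into examples for a pair.

\begin{ex}\label{lamp}
Let $\Gamma$ be residually finite, with normal subgroups $N_n$ of finite index and trivial intersection. Put
\[
G=\Big(\bigoplus_n\mathbb F_2[\Gamma/N_n]\Big)\rtimes\Gamma,
\]
and let $\kappa:G\to\Gamma$ be the quotient map. For $\sigma=v\gamma$, the groups $\Gamma_\sigma$ and $\Gamma_{\sigma^{-1}}$ are the stabilizers in $\Gamma$ of the vectors $v$ and $\gamma^{-1}\cdot v$. They have the same finite index, and each $N_n$ is such a stabilizer. So $(G,\Gamma)$ is a pair.

Let $V$ satisfy \eqref{parseval} for a representation $\pi_0$ of $\Gamma$. The isometry $\xi\mapsto(V\pi_0(\gamma^{-1})\xi)_\gamma$ embeds $\pi_0$ in the representation $\pi$ by left translation on $\ell^2(\Gamma;L)$, and $V$ becomes $P_L|_{H_0}$. Composing $\pi$ and $\pi_0$ with $\kappa$, we obtain data that satisfy (i), (ii) and (iii). As $\kappa$ maps $\Gamma_0g$ bijectively onto $\Gamma_0\kappa(g)$, all the convergence conditions reduce to conditions on cosets of finite index subgroups of $\Gamma$.
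\end{ex}

\begin{ex}
The representation $\opi$ can depend on the frame, even under (i)--(vii), so the hypothesis of Remark \ref{independence} cannot be omitted. Let $\Gamma=\PSL_2(\mathbb Z)$, let $s\in\Gamma$ have order $2$, and put
\[
H_\pm=\{\xi\in\ell^2(\Gamma):\xi(\gamma s)=\pm\xi(\gamma)\text{ for all }\gamma\}.
\]
These are the ranges of two projections of trace $1/2$ in the factor $\lambda(\Gamma)'$, where $\lambda$ denotes the left regular representation. Hence they carry equivalent representations. The frames $V\xi=\xi(e)$ give $\Phi=(\delta_e\pm\delta_s)/2$, so $\Phi(\Gamma)$ equals $1$ in one case and $0$ in the other. Now apply Example \ref{lamp}.
\end{ex}

\section{The character of the representation $\opi$}\label{characters}

\begin{proof}[Proof of Theorem \ref{character}]
By \eqref{parseval}, $\Tr VV^*=\sum_\gamma\|\Phi(\gamma)\|_2^2$. This is finite because $(\Phi(\gamma))_\gamma$ is a summable family in $\cC_2(L)$. So $V$ is Hilbert--Schmidt, each $\Phi(g)$ is of trace class, and $\dim_\Gamma H_0=\Tr VV^*=\phi_0(e)$. Polarizing \eqref{parseval} and summing over an orthonormal basis of $L$ gives
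\begin{equation}\label{traceid}
\sum_{b\in\Gamma}\Tr\big(\Phi(b)^*\Phi(bg)\big)=\phi_0(g),\qquad g\in G.
\end{equation}
By \eqref{hecke}, every projection $P_{K_0}$ is Hilbert--Schmidt. Hence $\opi$ is admissible.

Let $f\in C_c^\infty(\oG)$ be bi-invariant under an open normal subgroup $K_0$ of $K$. Let $A_f(g)$ be the finite rank operator on $L^2(K)$ with kernel $f(k^{-1}gk')$. The function $A_f$ has bounded support and finitely many values. Moreover, $\Tr A_f(g)=f^K(g)$, and $A_f(bg)=\lambda_K(b)A_f(g)$ for $b\in\Gamma$. Integration of \eqref{rep} against $f$ gives
\[
\opi(f)=\sum_{g\in G}A_f(g)\otimes\Phi(g).
\]
Put $h=\mu(K_0)^{-1}1_{K_0}$, so that $\opi(h)=P_{K_0}$ and $A_h(b)^*A_f(bg)=A_f(g)$ for $b\in\Gamma$. In the Hilbert space $\cC_2(L^2(K;L))$, consider the summable families
\[
x^r_a=A_f(ar)\otimes\Phi(ar),\qquad y_b=A_h(b)\otimes\Phi(b).
\]
Only finitely many of the $x^r$, $r\in R$, are nonzero, and $\Tr\opi(f)=\sum_r\langle\Sigma x^r,\Sigma y\rangle$. By \eqref{traceid},
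\[
c_{x^r,y}(\gamma)=f^K(\gamma r)\phi_0(\gamma r).
\]
Lemma \ref{fubini} now gives \eqref{trace}.

An admissible unitary representation is a direct sum of irreducible ones with finite multiplicities, and their characters are linearly independent on each Hecke algebra on which they do not vanish. Such a representation is therefore determined by its character.

It remains to prove optimality. For a finite subgroup $\Lambda$, write $e_\Lambda$ for its uniform probability measure. Choose nontrivial finite groups $S_n$ whose nontrivial irreducible representations have degree at least $2^n$, for instance large alternating groups. Put
\[
\Gamma=\bigoplus_{n\ge1}S_n,\qquad\Lambda_n=S_1\times\dots\times S_n,\qquad p_n=e_{\Lambda_{n-1}}-e_{\Lambda_n},
\]
with $\Lambda_0=\{e\}$. The $p_n$ are orthogonal central projections, with sum $1$ on $\ell^2(\Gamma)$. Let $L_n=p_n\ell^2(\Lambda_n)$, which we identify with the functions of mean zero on $S_n$. Then
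\[
V\xi=\bigoplus_n|\Lambda_n|^{-1/2}(p_n\xi)|_{\Lambda_n}\in\bigoplus_nL_n
\]
is a frame for $\lambda$. We have $\Phi(g)=\bigoplus_n\Phi_n(g)$, where $\Phi_n(g)=|\Lambda_n|^{-1}\lambda(g)|_{L_n}$ for $g\in\Lambda_n$, and $\Phi_n(g)=0$ otherwise.

For any $C\subseteq\Gamma$, the operator $\Phi_n(C)$ is a convolution on $S_n$ by a function bounded by $|S_n|^{-1}$. Hence $\|\Phi_n(C)\|_2\le1$. It commutes with right translations, so each singular value has multiplicity at least $2^n$; this is the argument used for quasirandom groups in \cite{Go}. Therefore
\[
\|\Phi_n(C)\|_p^p\le2^{-n(p-2)/2},\qquad p>2.
\]
Since each $\Phi_n$ has finite support, $\sum_\gamma\Phi(\gamma)$ converges in $\cC_p$ for all $p>2$.

For this frame $\phi_0=\sum_np_n=\delta_e$ and $\Phi(\Gamma)=0$. For the frame $\xi\mapsto\xi(e)$ we have $\phi_0=\delta_e$ and $\Phi(\Gamma)=1$. Pass to the pair of Example \ref{lamp}. By \eqref{hecke}, exactly one of the two representations $\opi$ has a nonzero $K$-fixed vector.
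\end{proof}

\begin{proof}[Proof of Corollary \ref{measure}]
Since $\ell^1(\Gamma)\subseteq Q(\Gamma)$, formula \eqref{trace} becomes $\Tr\opi(f)=\sum_gf^K(g)\phi_0(g)$, which is the first assertion.

Apply it to the characteristic function $f=f^K$ of $\sigma^KK_0$. We have $\opi(f)=\opi(f)P_{K_0}$. As $K_0$ is normal in $K$, the function $y\mapsto\Tr(\opi(y)P_{K_0})$ is constant on $\sigma^KK_0$. Thus
\[
\mu(\sigma^KK_0)\Tr\big(P_{K_0}\opi(\sigma)P_{K_0}\big)=\sum_{g\in G\cap\sigma^KK_0}\phi_0(g).
\]
The compact sets $\sigma^KK_0$ decrease to $\sigma^K$, which proves \eqref{limit}. So $\opi$ determines the sums in \eqref{limit}. Conversely, these sums determine $\sum_g\phi_0(g)\nu_g$, and hence $\opi$.
\end{proof}

\section{The case when $\Gamma$ does not have the approximation property}\label{noAP}

We first turn an anomaly into frames for the regular representation.

\begin{lemma}\label{normalize}
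If $x,y$ form an anomaly, there are summable families $x^+,x^-$ such that $V_{x^+}$ and $V_{x^-}$ satisfy \eqref{parseval} for $\lambda$, and
\[
\|\Sigma x^+\|>1,\qquad N(x^+\oplus x^-)<\infty .
\]
If $V_x$ and $V_y$ are of trace class, so are $V_{x^\pm}$.
\end{lemma}

\begin{proof}
Rescale so that $N(x)^2+N(y)^2<1$. Then $h=c_{x,x}+c_{y,y}$ is a selfadjoint element of the convolution algebra $\ell^1(\Gamma)$, of norm less than $1$. The binomial series gives a selfadjoint $z\in\ell^1(\Gamma)$ with $z^2=\delta_e-h$. View $z$ as a family of scalars, and put $x^\pm=(x\pm y)\oplus z$.

As $c_{y,x}(g)=\overline{c_{x,y}(g^{-1})}=0$, we have $c_{x^\pm,x^\pm}=h+z^2=\delta_e$. This says that $\sum_\gamma\langle x^\pm_{\gamma a},x^\pm_{\gamma b}\rangle=\delta_{a,b}$. It proves \eqref{parseval} for finitely supported vectors, and so for all vectors by continuity.

By absolute convergence, $\|\Sigma x\|^2+\|\Sigma y\|^2+|\Sigma z|^2=\sum_g(h+z^2)(g)=1$. Hence
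\[
\|\Sigma x^+\|^2=1+2\langle\Sigma x,\Sigma y\rangle>1.
\]
In the Gram matrix of $x^+\oplus x^-$ the mixed terms cancel, so $N(x^+\oplus x^-)<\infty$. The last assertion holds because $V_z$ has rank at most one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, {\rm(c)}$\Rightarrow${\rm(a)}]
Suppose that $\Gamma$ does not have the AP. Let $x$ denote the family $x^+$ given by Lemmas \ref{anomaly} and \ref{normalize}, with values in $\cK$, and factor it as in \eqref{GT}. Write $G=\bigsqcup_{r\in R}\Gamma r$ with $e\in R$. Let $\pi_0$ be the left regular representation of $G$, put $L=\ell^2(R;\cK)$, and define
\[
(V\xi)(r)=\sum_{a\in\Gamma}\xi(ra)x_a .
\]
The identity \eqref{parseval} for $V_x$, applied on each left coset of $\Gamma$, gives
\[
\sum_{\gamma\in\Gamma}\|V\pi_0(\gamma)\xi\|^2=\sum_{g\in G}\Big\|\sum_{a\in\Gamma}\xi(ga)x_a\Big\|^2=\|\xi\|^2 .
\]
So $V$ is a frame.

For $l\in L$ and a coset $C\in\Gamma\backslash G$, with representative $r(C)\in R$, put $u_l(C)=\sum_{h\in C}|(V^*l)(h)|$. Then
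\[
u_l(C)\le\sum_{a\in\Gamma}\sqrt{d_a}\,\big|\langle T^*l(r(Ca^{-1})),\delta_a\rangle\big| .
\]
For fixed $a$, the map $C\mapsto r(Ca^{-1})$ is a bijection onto $R$. By the Cauchy--Schwarz inequality, $\sum_Cu_l(C)^2\le\|d\|_1\|l\|^2$. Consequently
\[
\sum_{g\in\Gamma\sigma\Gamma}|\langle\Phi(g)l,l'\rangle|\le\sum_{C'C^{-1}\subseteq\Gamma\sigma\Gamma}u_l(C)u_{l'}(C')<\infty,
\]
since each $C$ and each $C'$ occurs in $[\Gamma:\Gamma_\sigma]$ terms. Thus $V$ is summable.

Let $l$ equal $\Sigma x$ at $e$ and vanish elsewhere. Then $V^*l$ is supported in $\Gamma$, where it equals $a\mapsto\langle\Sigma x,x_a\rangle$. Hence
\[
\langle\Phi(\Gamma)l,l\rangle=\Big|\sum_a\langle\Sigma x,x_a\rangle\Big|^2=\|\Sigma x\|^4>\|l\|^2,
\]
and $\Phi(\Gamma)$ is not a projection.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Take an anomaly and the families $x^\pm$ of Lemma \ref{normalize}. Apply Example \ref{lamp} to $\pi_0=\lambda\oplus\lambda$ and $V=V_{x^+}\oplus V_{x^-}$. Conditions (i)--(iii) hold, and so does (vii), the dimension being $2$. The operator $P_LP_0P_L=VV^*$ is of trace class. Write $\Phi=\Phi^+\oplus\Phi^-$.

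Factor $x^+$ or $x^-$ as in \eqref{GT}, and view $d$ as a diagonal operator. The corresponding summand of $\Phi(g)$ is $Td^{1/2}\lambda(g)d^{1/2}T^*$. The operators $d^{1/2}\lambda(g)d^{1/2}$, $g\in\Gamma$, are orthogonal in $\cC_2$, and their squared norms have sum $\|d\|_1^2$. This proves (v).

For $C\subseteq\Gamma$, we have the absolutely convergent expansion
\begin{equation}\label{expand}
\langle\Phi^\pm(C)l,l'\rangle=\sum_{ab^{-1}\in C}\langle l,x^\pm_b\rangle\langle x^\pm_a,l'\rangle .
\end{equation}
Let $C$ be a coset of a finite index subgroup. It is a union of cosets of a normal subgroup $\Gamma_1$ of finite index. With $x^\pm(A)=\sum_{a\in A}x_a^\pm$, formula \eqref{expand} becomes
\[
\Phi^\pm(C)=\sum_{A,B\in\Gamma/\Gamma_1,\ AB^{-1}\subseteq C}\langle\,\cdot\,,x^\pm(B)\rangle\,x^\pm(A).
\]
So $\Phi(C)$ has finite rank. The kernel $M(a,b)=\langle x^+_a,x^+_b\rangle+\langle x^-_a,x^-_b\rangle$ is absolutely summable by Lemma \ref{normalize}, and $\Tr\Phi(g)=\sum_bM(gb,b)$. Therefore
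\[
\Tr\Phi(C)=\sum_{ab^{-1}\in C}M(a,b)=\sum_{g\in C}\Tr\Phi(g),
\]
with absolute convergence. This proves (vi).

Taking $C=\Gamma$ gives $\|\Phi(\Gamma)\|\ge\|\Sigma x^+\|^2>1$. Finally, (iv) says that $V$ is of trace class. For $\Gamma=\SL_3(\mathbb F_2[t])$ this holds if we start from the anomaly of Proposition \ref{nuclear} below.
\end{proof}

\section{The case $\Gamma=\SL_3(\mathbb F_2[t])$}\label{SL3}

\begin{prop}\label{nuclear}
The group $\Gamma=\SL_3(\mathbb F_2[t])$ admits an anomaly $x,y$ with $V_x$ and $V_y$ of trace class.
\end{prop}

Let $\cE\subseteq\mathbb C\Gamma$ be the set of functions $c_{x,y}$, where $x,y$ are finitely supported and $N(x)$, $N(y)$ and the trace norms $\|V_x\|_1$, $\|V_y\|_1$ are all at most $1$. Clearly $\delta_e\in\cE=-\cE$. For $\nu\in\mathbb C\Gamma$, put $(x\nu)_a=\sum_h\nu(h)x_{ah^{-1}}$. Then
\[
c_{x\nu,y\nu'}=\nu'^*\,c_{x,y}\,\nu,\qquad N(x\nu)\le N(x)\|\nu\|_1,\qquad\|V_{x\nu}\|_1\le\|V_x\|_1\|\nu\|_1 .
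\]
So $\cE$ is stable under multiplication, on either side, by finitely supported probability measures.

Let $U_1,\dots,U_6$ be the groups of elementary matrices in the positions
\[
12,\quad13,\quad23,\quad21,\quad31,\quad32,
\]
with indices read modulo $6$. We identify each of them with the additive group of $\mathbb F_2[t]$. The group $U_i$ commutes with $U_{i\pm1}$, and the commutator of $f\in U_{i-1}$ and $f'\in U_{i+1}$ is the product $ff'\in U_i$. Let $E_i(m)$ be the uniform probability measure on the polynomials of degree less than $m$ in $U_i$.

\begin{lemma}\label{move}
Let $\{j,j'\}=\{i-1,i+1\}$. If $m,m'\ge n\ge1$ and $n-1\le s\le m+m'-n-1$, then
\[
E_j(m)\big(E_i(s)-E_i(s+1)\big)E_{j'}(m')\in2^{-n/2}\cE .
\]
\end{lemma}

\begin{proof}
Choose $0\le k\le m-n$ and $0\le k'\le m'-n$ with $k+k'=s-n+1$. Consider the subgroups
\begin{align*}
X&=\langle t^k,\dots,t^{k+n-1}\rangle\subseteq U_j,& Z&=\langle t^{s-n+1},\dots,t^{s+n-1}\rangle\subseteq U_i,\\
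Y&=\langle t^{k'},\dots,t^{k'+n-1}\rangle\subseteq U_{j'},& Z_0&=\langle t^{s-n+1},\dots,t^{s-1}\rangle\subseteq U_i .
\end{align*}
Then $\Lambda=XYZ$ is a group of order $2^{4n-1}$ in which $Z$ is central. Let $z\in Z$ be the element $t^s$, and let $p=e_{Z_0}(\delta_e-\delta_z)/2$. This is a central projection of $\mathbb C\Lambda$, and $E_i(s)-E_i(s+1)=E_i(s)p$. The element in the statement equals
\[
2^{-n/2}E_j(m)E_i(s)\,v\,E_{j'}(m'),\qquad\text{where }v=2^{n/2}e_Xe_Yp .
\]
It suffices to show that $v\in\cE$.

The projection $p$ is the sum of the minimal projections $p_\chi$ of $\mathbb CZ$ attached to the characters $\chi$ with $\chi|_{Z_0}=1$ and $\chi(z)=-1$. For such $\chi$, the value $\chi(t^{k+\alpha}t^{k'+\beta})$ is $1$ if $\alpha+\beta<n-1$ and $-1$ if $\alpha+\beta=n-1$. By triangularity, the pairing $(g,h)\mapsto\chi([g,h])$ on $X\times Y$ is nondegenerate. For $g\in X\setminus\{e\}$ it follows that
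\[
e_Y\,\delta_g\,e_Y\,p_\chi=\Big(\frac1{|Y|}\sum_{h\in Y}\chi([g,h])\Big)\,\delta_g\,e_Y\,p_\chi=0 .
\]
Thus $e_Ye_Xe_Yp=2^{-n}e_Yp$, that is, $v^*v=e_Yp$.

Let $u_a=|\Lambda|^{-1/2}\delta_a\in\ell^2(\Lambda)$ for $a\in\Lambda$, and $u_a=0$ otherwise. Then $c_{u,u}=\delta_e$. The families $x=uv$ and $y=u(e_Xp)$ therefore satisfy $c_{x,y}=e_Xpv=v$. For $w\in\mathbb C\Lambda$, the family $uw$ is supported in $\Lambda$, with Gram matrix
\[
\langle(uw)_a,(uw)_b\rangle=|\Lambda|^{-1}(w^*w)(b^{-1}a),\qquad a,b\in\Lambda .
\]
For $w=v$ and for $w=e_Xp$, the element $w^*w$ is a projection with $\ell^1$-norm $1$ and value $2^{-2n}$ at $e$. Hence $N(uw)=1$, and $V_{uw}^*V_{uw}$ is $|\Lambda|^{-1}$ times a projection of rank $2^{-2n}|\Lambda|$. So $\|V_{uw}\|_1=2^{-2n}|\Lambda|^{1/2}<1$, and $v\in\cE$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{nuclear}]
Consider the probability measures
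\begin{align*}
W(m,s,m')&=E_1(m)E_2(s)E_3(m')E_4(m')E_5(s)E_6(m),\\
W'(m,s,m')&=E_3(m)E_2(s)E_1(m')E_6(m')E_5(s)E_4(m).
\end{align*}
If $s\ge m+m'$, the product of the first three factors of $W(m,s,m')$ is the uniform measure on a finite group, and their order can be reversed. The same holds for the last three factors. Hence $W(m,s,m')=W'(m',s,m)$ in that case.

Put $\mu_n=W(n,3n,n)$ for $n\ge1$. We pass from $\mu_n$ to $\mu_{n+1}$ along the path
\begin{align*}
\mu_n&\to W(n,3n,n+1)=W'(n+1,3n,n)\\
&\to W'(n+1,3n,3n+3)\\
&\to W'(n+1,3n+3,3n+3)\\
&\to W'(n+1,3n+3,n+1)=\mu_{n+1}.
\end{align*}
Each arrow changes the parameters of two factors, neither of them the first or the last. We change these two parameters alternately, one unit at a time. This takes $8n+18$ steps in all, and all parameters remain at least $n$.

Lemma \ref{move} applies to every step. When one of the two central parameters moves between $s$ and $s+1$, its neighbors have parameters at least $3n$ and at least $s$. When the second or fifth parameter moves between $s$ and $s+1$, we have $s\le3n+2$, and its neighbors have parameters $n+1$ and $3n+3$. So $\mu_{n+1}-\mu_n$ is a sum of $8n+18$ elements of $2^{-n/2}\cE$, each of total mass zero.

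Since $\|\mu_n\|_\infty\le\|E_1(n)\|_\infty=2^{-n}$, we have the pointwise identity
\[
0=\mu_1+\sum_{n\ge1}(\mu_{n+1}-\mu_n)=\sum_{j\ge0}\tau_jc_{x^j,y^j}.
\]
Here $x^j,y^j$ are as in the definition of $\cE$. The term $j=0$ is $\mu_1$, with $\tau_0=1$, and the other terms have total mass zero. Moreover,
\[
\sum_j\sqrt{\tau_j}=1+\sum_{n\ge1}(8n+18)2^{-n/4}<\infty .
\]
Put $x=\bigoplus_j\sqrt{\tau_j}\,x^j$ and $y=\bigoplus_j\sqrt{\tau_j}\,y^j$. Then $N(x)$, $N(y)$, $\|V_x\|_1$ and $\|V_y\|_1$ are finite, and $c_{x,y}=0$. For finitely supported families, $\langle\Sigma x^j,\Sigma y^j\rangle$ is the total mass of $c_{x^j,y^j}$. Therefore $\langle\Sigma x,\Sigma y\rangle=1$, and $x,y$ form the required anomaly.
\end{proof}

\end{document}
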